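# POINCARÉ DUALITY GROUPS OF DIMENSION THREE WHICH ARE SEMISTABLE AT INFINITY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finitely presented Poincaré duality group of dimension three, or $PD_3$-group. Wall's problem asks whether $G$ is the fundamental group of a closed aspherical 3-manifold. If it is, then by geometrization [20] the universal cover is $\mathbf R^3$, and so $G$ is simply connected at infinity. Whether every $PD_3$-group is simply connected at infinity is Question 5 in Hillman's list [14]. This is the form in which the universal covering conjecture, the motivation for Myers' study [21] of group actions on Whitehead manifolds, survives the work of Perelman. The answer is known to be yes when $G$ is word hyperbolic [4] or, more generally, has a boundary in the sense of Bestvina [3].

For manifolds, weaker conditions were known to suffice before Perelman. Brin and Thickstun [5] showed that semistability at infinity is enough; this theorem and one of Geoghegan and Mihalik [12] are the basis of Myers' method. Mihalik and Tschantz [19] showed that a tame combing is enough, which covers automatic groups. These arguments apply the loop theorem to surfaces far out in the universal cover, and a Poincaré complex comes with no such surfaces. In this paper we prove that *a finitely presented $PD_3$-group is simply connected at infinity if and only if it is semistable at infinity*. We deduce that *every automatic or semihyperbolic $PD_3$-group is simply connected at infinity*. The examples of Davis [7] show that both statements fail in every dimension above three.

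We do not answer Hillman's question in general. It is an open conjecture that every finitely presented group is semistable at infinity (see [17]). Our theorem shows that, for finitely presented groups, his question is exactly the $PD_3$ case of that conjecture. We also do not recover the full strength of [19].

The method is to treat the end of $G$ as a homology 2-sphere with no underlying space. The almost stability theorem of Dicks and Dunwoody [8] takes the place of the loop theorem and shows that neighborhoods of infinity have finitely generated fundamental groups. The cohomology of the end is then computed by a finite projective complex, whose Euler characteristic we evaluate in two ways. This last step adapts the argument by which Eckmann and Linnell [9] excluded $PD_2$-groups of positive Euler characteristic. We use duality with bounded control, as do Kapovich and Kleiner [15], and we borrow from Guilbault and Tinsley [13] the idea that duality turns inward tameness into semistability.

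Section 2 collects the quoted theorems and puts duality into a form that allows local coefficients near infinity. Section 3 defines the cohomology of the end and derives the main theorem from three properties of semistable ends. Section 4 establishes one of these properties, and Section 5 the other two. Section 6 treats inward tame groups and combable groups.

## 2. The General Method

Our references are [11] for ends of groups and [8] for groups acting on trees.

A group $G$ is a **$PD_3$-group** if $\mathbf Z$ has a resolution of length three by finitely generated projective $\mathbf ZG$-modules, and $H^k(G;\mathbf ZG)$ is infinite cyclic for $k=3$ and zero otherwise. Throughout, $G$ is a finitely presented $PD_3$-group. It has a $K(G,1)$ with one vertex and finite 3-skeleton. Let $X$ be the 3-skeleton of the universal cover. Then $X$ is locally finite, 2-connected and one-ended, and its vertex set is $G$. Distances are measured along edge paths.

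A **neighborhood sequence** is a decreasing sequence $U_0\supseteq U_1\supseteq\cdots$ of connected subcomplexes of $X$ with empty intersection, each containing all but finitely many cells. Choose a proper edge path $\omega:[0,\infty)\to X$ such that $\omega(i)$ is a vertex and $\omega[i,\infty)\subseteq U_i$. Put $G_i=\pi_1(U_i,\omega(i))$. The path $\omega$ gives homomorphisms $G_k\to G_i$ for $k\geq i$. We regard a $G_i$-module as a local system on $U_i$.

The group $G$ is **semistable at infinity** if for each $i$ the images of the $G_k$ in $G_i$ are eventually constant. It is **simply connected at infinity** if they are eventually trivial. These conditions do not depend on the choices made. We call $G$ **inward tame** if for each $i$ there is a $j>i$ such that the inclusion of the 2-skeleton $U_j^{(2)}$ in $U_i$ is homotopic in $U_i$ to a map with image in a finite subcomplex. This is the two-dimensional part of the condition studied in [13].

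We need three theorems from algebra.

**Theorem 2.1 (Dicks-Dunwoody [8, IV.2.5]).** *Let $F$ be a free $\mathbf Z\Pi$-module and $d:\Pi\to F$ a derivation. Then $F$, with the action $g\cdot f=gf+d(g)$, is the vertex set of a $\Pi$-tree with finite edge stabilizers.*

A finitely generated projective $\mathbf Z\Pi$-module $P$ is the image of an idempotent matrix. Its **Hattori-Stallings rank** $r_P$ assigns to each conjugacy class of $\Pi$ the sum of the coefficients of that class in the trace of the matrix. The sum of all values of $r_P$ is $\dim_{\mathbf Q}(P\otimes_{\Pi}\mathbf Q)$. A homomorphism of groups pushes $r_P$ forward to the rank of the induced module.

**Theorem 2.2 (Linnell [16, Lemma 4.1]; see also [2, Corollary 2.1]).** *If $g\neq1$ and $r_P(g)\neq0$, then $g$ lies in a subgroup of $\Pi$ isomorphic to the additive group $\mathbf Q$.*

**Theorem 2.3 (Brown [6]).** *Let $F$ be a non-negative chain complex of projective right $R$-modules. If the functors $V\mapsto H_k(F\otimes_RV)$ commute with direct products, then $F$ is homotopy equivalent to a non-negative complex of finitely generated projective modules.*

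We also use the dimension function for modules over the group von Neumann algebra $\mathcal N\Pi$ [18, Chapter 6]. It is non-negative and additive on exact sequences, and $\dim(P\otimes_\Pi\mathcal N\Pi)=r_P(1)$. Both the invariants and the coinvariants of $\Pi$ in $\mathcal N\Pi$ have dimension $1/|\Pi|$, which is read as $0$ when $\Pi$ is infinite.

Chains and cochains with local coefficients are cellular. They may have infinite support unless they are called **finite**. A cochain on $U_i$ is **supported in** $U_j$ if it vanishes on all cells not in $U_j$.

**Lemma 2.4.** *There are a constant $r$ and a neighborhood sequence, with each $U_j$ containing the $3r$-neighborhood of $U_{j+1}$, for which the following holds. For each $G_i$-module $V$ there are operators*
$$\varphi:C^k\to C_{3-k},\qquad \psi:C_{3-k}\to C^k,\qquad h:C^{k+1}\to C^k,\qquad h':C_k\to C_{k+1}$$
*on the $V$-valued chains and cochains supported within $2r$ of $U_{i+1}$. They are natural in $V$, and they, $\partial$ and $\delta$ move supports by at most $r$. On chains and cochains supported in $U_{i+1}$ one has $\varphi\delta=\partial\varphi$ and $\psi\partial=\delta\psi$, and in degrees at most two*
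$$1-\psi\varphi=\delta h+h\delta,\qquad 1-\varphi\psi=\partial h'+h'\partial .$$

*Proof.* First consider finite integral chains and cochains on $X$. The module of 2-cycles is projective, since $G$ has cohomological dimension three. So $C_3=P_3\oplus\ker\partial$, and $P_3\to C_2\to C_1\to C_0$ is a projective resolution of $\mathbf Z$. By duality the dual complex is also a projective resolution of $\mathbf Z$ over the kernel $G^+$ of the orientation character. The two complexes are therefore chain homotopy equivalent over $G^+$. Extending the maps by zero on the complementary summands in degree three gives $\varphi,\psi,h,h'$ satisfying the identities.

These maps commute with $G^+$, which has finitely many orbits of cells. So there is an $r$, exceeding the diameter of each cell, such that their matrix entries and those of $\partial$ and $\delta$ vanish between cells more than $r$ apart. As $X$ is simply connected and cocompact, there is an $R$ such that the fundamental group of each ball of radius $10r$ dies in the concentric ball of radius $R$. Choose the sequence so that $U_j$ contains the $(R+10r)$-neighborhood of $U_{j+1}$.

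A local system on $U_i$ is then trivial on each ball of radius $10r$ centered near $U_{i+1}$. Multiply each matrix entry by the transport between the two cells within such a ball. This defines the operators for $V$, and applied to $\partial$ and $\delta$ it gives the usual twisted operators. Each identity can be checked on a single cell, inside a single ball, where it reduces to the integral identity. □

We fix such a sequence. The lemma remains true for any subsequence.

## 3. The Construction and Main Theorem

**Construction 3.1.** *Let $V$ be a $G_i$-module. Call two $V$-valued cochains on $U_i$ equivalent if their difference is finite. For $k=0,1$ let $E^k(V)$ be the group of classes of $k$-cochains. Let $E^2(V)$ be the group of classes of 2-cochains whose coboundary is finite. Let $H^k_e(V)$ be the cohomology of the complex*
$$E^0(V)\to E^1(V)\to E^2(V).$$

Thus $H_e^k(V)$ is the direct limit of the groups $H^k(U_j;V)$ for $k\leq2$. It is unchanged if $V$ is regarded as a $G_j$-module with $j>i$.

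**Theorem 3.2.** *Let $G$ be a finitely presented $PD_3$-group. The following are equivalent:*

(1) *$G$ is simply connected at infinity.*

(2) *$G$ is semistable at infinity.*

(3) *$G$ is inward tame.*

**Corollary 3.3.** *A $PD_3$-group is simply connected at infinity if it is automatic or semihyperbolic, or more generally if it has a combing by quasigeodesics.*

Clearly (1) implies (2). Condition (3) and the corollary are treated in Section 6. **In the rest of this section, and in Sections 4 and 5, we assume (2).** Passing to a subsequence, we arrange that all $G_k$ with $k>i$ have the same image $\Gamma_i$ in $G_i$. Then $\Gamma_k$ also maps onto $\Gamma_i$. We will prove the following three properties in Sections 4 and 5.

(A) *Each $G_i$ is finitely generated. Hence so is each $\Gamma_i$.*

(B) *For $G_i$-modules $V$, the group $H^2_e(V)$ is naturally isomorphic to the coinvariants $V_{\Gamma_i}$.*

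(C) *For each $i$ there is a $j>i$ such that, for every $G_i$-module $V$, every finite $V$-valued 2-cocycle on $U_i$ agrees on $U_j$ with the coboundary of a finite cochain.*

*Proof that (2) implies (1).* The sequence may be started at any of its terms, so it suffices to show that $\Gamma=\Gamma_0$ is trivial. Let $j$ be given by (C) for $i=1$. By Lemma 3.4 below there is a complex $P^0\to P^1\to P^2$ of finitely generated projective right $\mathbf ZG_j$-modules such that $H^k(P\otimes V)$ is naturally isomorphic to $H_e^k(V)$ for all $G_j$-modules $V$. Put $\overline P^k=P^k\otimes_{G_j}\mathbf Z\Gamma$.

*Claim. The Hattori-Stallings rank of $\overline P^k$ vanishes at each $\gamma\neq1$.* Suppose it does not. Then $r_{P^k}(g)\neq0$ for some $g\in G_j$ whose image is conjugate to $\gamma$. By Theorem 2.2, $g$ lies in a subgroup $S\cong\mathbf Q$. By Lemma 3.5 below, $S$ does not inject into $\Gamma$. Every proper quotient of $\mathbf Q$ is a torsion group, so $\gamma$ has finite order. But Theorem 2.2 applied to $\overline P^k$ shows that $\gamma$ has infinite order. This proves the claim.

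It follows that $\dim(P^k\otimes\mathcal N\Gamma)=\dim_{\mathbf Q}(P^k\otimes\mathbf Q)$ for each $k$. By additivity of dimension,
$$\sum_{k=0}^2(-1)^k\dim_{\mathbf Q}H^k_e(\mathbf Q)=\sum_{k=0}^2(-1)^k\dim H^k_e(\mathcal N\Gamma).$$
Here $\mathcal N\Gamma$ is a left $\Gamma$-module, and by naturality all our isomorphisms respect its right $\mathcal N\Gamma$-module structure.

On the left, $H^0_e(\mathbf Q)=\mathbf Q$, and $H^2_e(\mathbf Q)=\mathbf Q$ by (B). The group $H^1_e(\mathbf Q)$ lies in an exact sequence between $H^1(X;\mathbf Q)=0$ and $H^2_c(X;\mathbf Q)=H^2(G;\mathbf ZG)\otimes\mathbf Q=0$. So the left side equals $2$.

On the right, $H^0_e$ and $H^2_e$ are the invariants and coinvariants of $\Gamma$ in $\mathcal N\Gamma$, because $\Gamma_j$ maps onto $\Gamma$. So the right side is at most $2/|\Gamma|$. Hence $\Gamma$ is trivial. □

**Lemma 3.4.** *Let $R=\mathbf ZG_i$. There is a complex $P^0\to P^1\to P^2$ of finitely generated projective right $R$-modules with natural isomorphisms $H^k(P\otimes_RV)\cong H^k_e(V)$.*

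*Proof.* We first show that each $H^k_e$ commutes with direct sums and direct products. We have $H^0_e(V)=V^{\Gamma_i}$ and $H^2_e(V)=V_{\Gamma_i}$, and $\Gamma_i$ is finitely generated. This settles $k=0$ and $k=2$.

For $k=1$ let $j$ be given by (C). A class in $H^1_e(V)$ is represented by a cochain $b$ on $U_i$ with $\delta b$ finite. By (C) there is a finite cochain $y$ such that $b-y$ is a cocycle on $U_j$. Thus $H^1(G_j;V)\to H^1_e(V)$ is onto. A class in its kernel vanishes on some $G_l$ with $l>j$, hence on the image $\Gamma_j$ of $G_l$, hence on $G_{j+1}$. Therefore $H^1_e(V)$ is naturally the image of
$$H^1(G_j;V)\to H^1(G_{j+1};V).$$
By (A) both of these functors commute with sums and products, and so their image does too.

Next, each $E^k$ is an exact functor. This is clear for $k=0,1$, and $E^2$ is clearly left exact. If $V\to V''$ is onto, then so is $H^2_e(V)\to H^2_e(V'')$ by (B). Coboundaries can also be lifted, so $E^2(V)\to E^2(V'')$ is onto.

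Now $E(R)$ is a complex of right $R$-modules. Choose a complex $F$ of free right modules, zero in degrees above two, with a quasi-isomorphism $F\to E(R)$. Each $v\in V$ defines a homomorphism $R\to V$, so we obtain natural chain maps
$$F\otimes_RV\to E(R)\otimes_RV\to E(V).$$
Let $Q(V)$ be the mapping cone of the composite. It is an exact functor of $V$ and is zero in degrees above two. It is acyclic for $V=R$, and hence for all free $V$, since $H^*_e$ commutes with sums. If $V'$ is the kernel of a map of a free module onto $V$, then $H^kQ(V)\cong H^{k+1}Q(V')$. Repeating this shows that $Q(V)$ is always acyclic.

Thus $H^*(F\otimes_RV)$ commutes with products. By Theorem 2.3 we may replace $F$ by a complex of finitely generated projective modules in degrees at most two. Since $H^k(F\otimes_RV)=0$ for all $k<0$ and all $V$, the cokernel $P^0$ of $F^{-1}\to F^0$ is flat. It is finitely presented, and so it is projective. The complex $P^0\to F^1\to F^2$ is homotopy equivalent to $F$. □

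**Lemma 3.5.** *Let $j$ be given by* (C) *for $i=1$. No subgroup $S\cong\mathbf Q$ of $G_j$ injects into $\Gamma=\Gamma_0$.*

*Proof.* Suppose $S$ does, and identify it with its image. It has infinite index in $\Gamma$, since $\Gamma$ is finitely generated. As $\mathbf Q$ is not a free group, the Stallings-Swan theorem [24] gives an $S$-module $M$ with $H^2(S;M)\neq0$. Let $V=\mathrm{Hom}_{\mathbf ZS}(\mathbf Z\Gamma,M)$.

We have $V_\Gamma=0$, as in Strebel's argument [23]. Indeed, $V_\Gamma$ is the group of infinite 0-chains modulo boundaries of infinite 1-chains on the Schreier graph of $S$ in $\Gamma$, with local coefficients $M$. This graph is infinite, connected and locally finite. So there is a locally finite family of proper rays, one from each vertex, and every 0-chain bounds.

Regard $V$ as a $G_1$-module. Then $H^2_e(V)=0$ by (B). Let $\alpha\in H^2(\Gamma;V)$, and pull it back to a cocycle on $U_1$. Since $H^2_e(V)=0$, this cocycle is cohomologous to a finite one. By (C) it is a coboundary on $U_j$. The map $H^2(G_j;V)\to H^2(U_j;V)$ is injective, so $\alpha$ pulls back to zero in $H^2(G_j;V)$, and therefore in $H^2(S;V)$. But restriction to $S$, followed by evaluation $V\to M$, is the isomorphism $H^2(\Gamma;V)\cong H^2(S;M)$ of Shapiro's lemma. Hence $H^2(S;M)=0$, a contradiction. □

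The Bass trace conjecture, a proof of which has been announced in [22], would give the Claim directly. Lemma 3.5 makes our argument independent of it.

## 4. Rays and Half-Planes in $X$

In this section we use semistability to push cells to infinity. This proves (B), together with a vanishing statement needed for (A).

**Lemma 4.1.** *Let $V$ be a $G_i$-module and $j\geq i$. There is an operator $s$, taking $V$-valued chains of degree $0$ or $1$ supported in $U_{j+1}$ to chains of one degree higher supported in $U_j$, such that*
$$a=\partial sa\quad\text{in degree }0,\qquad z=\partial sz+s\partial z\quad\text{in degree }1.$$
*If $a$ is a finite 0-chain, then $sa$ differs by a finite chain from a chain $\omega\otimes v$, consisting of the ray $\omega$ with a parallel coefficient $v\in V$.*

*Proof.* For a vertex $x$ of $U_0$, let $n$ be the largest index with $x\in U_n$. Let $\omega_x$ be a ray which runs in $U_n$ from $x$ to $\omega(n)$ and then follows $\omega$.

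For an edge $e$ of $U_1$, running from $x$ to $y$, let $n$ be the largest index with $e\subseteq U_n$. The line formed by $\omega_x$, $e$ and $\omega_y$ consists of a loop in $U_n$ and two copies of a tail of $\omega$. Since $G_n$ and $G_{n+1}$ have the same image in $G_{n-1}$, the loop is homotopic in $U_{n-1}$ to a loop in $U_{n+1}$, with the base point sliding along $\omega$. That loop is homotopic in $U_n$ to a loop in $U_{n+2}$, and so on. These homotopies form a proper cellular map $D_e$ of a half-plane into $U_{n-1}$, whose boundary is the given line.

Only finitely many cells lie outside each $U_n$, so the $\omega_x$ and the $D_e$ form locally finite families. Their domains are simply connected, so a coefficient at $x$ or $e$ extends to a parallel coefficient over $\omega_x$ or $D_e$. Put $s(x\otimes v)=-\omega_x\otimes v$ and $s(e\otimes v)=D_e\otimes v$, where $D_e$ is oriented to have boundary $e+\omega_y-\omega_x$. By local finiteness $s$ extends to infinite chains, and it has the stated properties. □

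**Proposition 4.2.** *Property* (B) *holds.*

*Proof.* Let $\mathcal H$ be the group of $V$-valued 1-chains with finite boundary, modulo finite chains and boundaries. Any chain can be changed by a finite chain so as to be supported in any given $U_j$. By Lemma 2.4, $\varphi$ and $\psi$ therefore induce inverse natural isomorphisms between $H^2_e(V)$ and $\mathcal H$.

Define $\theta:V\to\mathcal H$ by $\theta(v)=[\omega\otimes v]$. If $z$ is supported in $U_{i+1}$ and has finite boundary, then $[z]=[s\partial z]$ by Lemma 4.1. So $\theta$ is onto. Now take $z$ to be a loop in $U_{i+1}$ representing $\gamma\in\Gamma_i$, with coefficient $v$. Then $[z]=0$, and the same equation shows that $\theta(\gamma v)=\theta(v)$. Thus $\theta$ factors through $V_{\Gamma_i}$.

In the other direction, for $z$ supported in $U_{i+1}$ with finite boundary, send $[z]$ to the class of $-\partial z$ in the ordinary homology group $H_0(U_{i+1};V)=V_{\Gamma_i}$. This is well defined, and it carries $\theta(v)$ to the class of $v$. Hence $V_{\Gamma_i}\cong\mathcal H$. □

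**Lemma 4.3.** *Let $V$ be a $G_i$-module. Every $V$-valued 2-cocycle $z$ on $U_i$ which is supported in $U_{i+3}$ is a coboundary.*

*Proof.* The chain $\varphi z$ is a 1-cycle supported in $U_{i+2}$. By Lemma 4.1 it equals $\partial w$, where $w=s\varphi z$ is supported in $U_{i+1}$. Then
$$z=\psi\varphi z+\delta hz=\delta(\psi w+hz).\qquad\square$$

## 5. The Fundamental Groups of the $U_i$

**Theorem 5.1.** *Property* (A) *holds.*

*Proof.* Write $\Pi=G_i$. Choose a finite connected subcomplex $A$ of $U_i$ which contains the base point and every cell of $U_i$ not in $U_{i+4}$. Let $\Lambda$ be the image of $\pi_1(A)$ in $\Pi$; it is finitely generated. Let $J$ be the kernel of the augmentation $\mathbf Z[\Pi/\Lambda]\to\mathbf Z$, and choose an exact sequence $0\to N\to F\to J\to0$ with $F$ a free $\mathbf Z\Pi$-module.

*Claim 1. The derivation $c:\Pi\to J$ given by $c(g)=g\Lambda-\Lambda$ lifts to a derivation $d:\Pi\to F$.* Since $c$ vanishes on $\Lambda$, it is represented by a 1-cocycle on $U_i$ which vanishes on $A$. Lift this to an $F$-valued cochain $b$ which vanishes on $A$. Then $\delta b$ is an $N$-valued 2-cocycle supported in $U_{i+3}$. By Lemma 4.3, $\delta b=\delta y$ for some $N$-valued cochain $y$. The cocycle $b-y$ defines the required $d$.

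Let $T$ be the tree with finite edge stabilizers which Theorem 2.1 associates to $d$.

*Claim 2. If $S$ is the stabilizer of a vertex of $T$ and $p$ is a prime, then $S$ has a subgroup $S_p$, of finite index prime to $p$, which lies in a conjugate of $\Lambda$.* Send the vertex $f\in F$ to $\Lambda+\bar f\in\mathbf Z[\Pi/\Lambda]$, where $\bar f$ is the image of $f$ in $J$. This map is equivariant, so $S$ fixes an element of augmentation one. The support of that element is a union of finite $S$-orbits, and its coefficients are constant on each orbit. One of these orbits must have size prime to $p$. Take $S_p$ to be the stabilizer in $S$ of one of its points.

Let $Y=\Pi\backslash T$. The group $H_1(U_i)$ is a quotient of $H_2(X,U_i)$, and so is finitely generated. As $\Pi$ maps onto the free group $\pi_1(Y)$, that group has finite rank. Since $\Lambda$ is finitely generated, it acts with finite quotient on some subtree $T_\Lambda$. Choose a finite connected subgraph $Y_0$ of $Y$ which carries $\pi_1(Y)$ and contains the image of $T_\Lambda$. The rest of $Y$ consists of trees, each attached to $Y_0$ by one edge. For a vertex $y$ outside $Y_0$, let $e(y)$ be the edge at $y$ which separates it from $Y_0$.

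*Claim 3. In the quotient graph of groups, the group of $y$ equals the group of $e(y)$.* Let $v$ be a vertex of $T$ over $y$, with stabilizer $S$. The subgroup $S_p$ of Claim 2 fixes $v$ and preserves a translate of $T_\Lambda$. So it fixes the geodesic from $v$ to that translate. This geodesic contains an edge over $e(y)$. Hence $S_p$ is finite, and its order divides the order $m$ of the group of $e(y)$. It follows that $S$ is finite and that the $p$-part of $|S|$ divides $m$ for every $p$. Since the edge group is a subgroup of $S$, the two are equal.

By Claim 3, $\Pi$ is the fundamental group of the graph of groups over the finite graph $Y_0$. It remains to see that each vertex stabilizer $S$ is finitely generated. By Claim 2 there is a conjugate $\Lambda'$ of $\Lambda$ such that $S\cap\Lambda'$ has finite index in $S$. When a finitely generated group acts on a tree with finite edge stabilizers, its vertex stabilizers are finitely generated. Applying this to $\Lambda'$ shows that $S\cap\Lambda'$ is finitely generated, and hence so is $S$. □

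**Proposition 5.2.** *Property* (C) *holds.*

*Proof.* Call a finite set of cells **fixed** if it depends only on $i$, and not on the module or the cochain under consideration.

Let $z$ be a finite $V$-valued 2-cocycle on $U_i$. Let $z'$ equal $z$ on $U_{i+2}$ and zero elsewhere. Then $\delta z'$ vanishes on $U_{i+2}$, so it is supported on a fixed finite set. Hence $\varphi z'$ is a finite 1-chain in $U_{i+1}$ whose boundary $\varphi\delta z'$ is supported on a fixed finite set of vertices.

By Theorem 5.1 there is a fixed finite connected subcomplex $A$ of $U_{i+1}$ which contains these vertices and for which $\pi_1(A)\to G_{i+1}$ is onto. Then $H_1(U_{i+1},A;V)=0$ in ordinary homology. So $\varphi z'=\partial w+a$, where $w$ is a finite 2-chain in $U_{i+1}$ and $a$ is a chain in $A$. By Lemma 2.4,
$$z'=\delta(\psi w+hz')+\psi a+h\delta z'.$$
The cochain $\psi w+hz'$ is finite, and the last two terms are supported on a fixed finite set. Choose $j\geq i+2$ so that $U_j$ contains no cell of that set. □

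This completes the proof that (2) implies (1) in Theorem 3.2.

## 6. Specific Classes of Groups

We no longer assume that $G$ is semistable. The next proposition finishes the proof of Theorem 3.2.

**Proposition 6.1.** *If $G$ is inward tame, then it is semistable at infinity. If $G$ is simply connected at infinity, then it is inward tame.*

*Proof.* Suppose $G$ is inward tame. Fix $i$, and let $\Lambda_l$ be the image of $G_l$ in $G_i$. Choose $j>i+1$ and a cellular homotopy in $U_{i+1}$ from the inclusion of $U_j^{(2)}$ to a map $f$ with image in a finite subcomplex. Here a finite set of cells is called fixed if it depends only on these choices.

Let $l>j$ and $V=\mathbf Z[G_i/\Lambda_l]$. The coset $\Lambda_l$ is invariant under $G_l$, so it determines a 0-cocycle on $U_l$. Extend this by zero to a 0-cochain $\sigma$ on $U_i$. Then $b=\delta\sigma$ is a finite 1-cocycle. Let $b'$ equal $b$ on $U_{j+1}$ and zero elsewhere. As in Proposition 5.2, $\delta b'$ is supported on a fixed finite set, and $z=\varphi b'$ is a finite 2-chain in $U_j$ whose boundary is supported on a fixed finite set.

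The homotopy gives a chain homotopy $D$, for any coefficient system on $U_{i+1}$, with
$$z=\partial Dz+D\partial z+f_\#z.$$
The chain $a=D\partial z+f_\#z$ is supported on a fixed finite set. By Lemma 2.4,
$$b'=\delta(\psi Dz+hb')+\psi a+h\delta b'.$$
So there is a $k>j$, independent of $l$, such that $b=\delta y$ on $U_k$ for a finite 0-cochain $y$. Then $\sigma-y$ is a 0-cocycle on $U_k$ which agrees with $\sigma$ far out along $\omega$. Hence $G_k$ fixes the coset $\Lambda_l$, that is, $\Lambda_k\subseteq\Lambda_l$. This holds for all $l>k$, so $G$ is semistable at infinity.

Now suppose $G$ is simply connected at infinity. Given $i$, choose $k>j>i$ so that $G_k\to G_j$ and $G_j\to G_i$ are trivial. The inclusion of $U_k^{(2)}$ in $U_j$ is homotopic to a map which factors through the wedge of 2-spheres $U_k^{(2)}/U_k^{(1)}$. Since $U_j$ lifts to the universal cover of $U_i$, the map $\pi_2(U_j)\to\pi_2(U_i)$ factors through $H_2(U_j)$. This group is a quotient of $H_3(X,U_j)$, and so is finitely generated. The spheres can therefore all be homotoped in $U_i$ into one finite subcomplex. □

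A **combing by quasigeodesics** assigns to each $g\in G$ an edge path $p_g:\mathbf N\to G$ from $1$ to $g$, which may pause and is constant from some time $t_g$ on. One requires a constant $\lambda$ such that $d(p_g(t),p_{g'}(t))\leq\lambda$ for all $t$ whenever $g$ and $g'$ are adjacent, and $d(1,p_g(t))\geq t/\lambda-\lambda$ for $t\leq t_g$. Groups with such combings are finitely presented, and they include automatic groups [10] and semihyperbolic groups [1].

*Proof of Corollary 3.3.* By Theorem 3.2 it suffices to show that $G$ is inward tame. Give $X^{(2)}\times[0,\infty)$ the product cell structure with vertices $G\times\mathbf N$. We define a cellular map $H$ from it to $X$ by induction over the skeleta, starting with $H(g,t)=p_g(t)$.

If $t\geq t_g$ for all vertices $g$ of a cell $\tau$, let $H$ be the projection on $\tau\times[t,t+1]$. On each remaining cell the boundary has image of uniformly bounded diameter. Since $X$ is 2-connected and cocompact, the 2-skeleton of a ball of given radius contracts within a ball of uniformly bounded radius. So $H$ extends over the cell with image of uniformly bounded diameter. We obtain a constant $c$ such that $H(\tau\times[t,t+1])$ lies within $c$ of $p_g(t)$ for each vertex $g$ of $\tau$.

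Given $i$, choose an integer $t_0$ such that $U_i$ contains every cell at distance at least $t_0/\lambda-\lambda-c$ from $1$. Choose $j>i$ such that all vertices of $U_j$ are at distance at least $t_0/\lambda$ from $1$. For such a vertex $g$ and all $t\geq t_0$ we have $d(1,p_g(t))\geq t_0/\lambda-\lambda$. Thus $H$ carries $U_j^{(2)}\times[t_0,\infty)$ into $U_i$.

At time $t_0$ the image of $H$ lies within $t_0+c$ of $1$, and on each cell $H$ is eventually equal to the inclusion. Reparametrizing $[t_0,\infty]$ as a closed interval gives the required homotopy. □
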